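\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title{A short proof of a characterisation of the Fermat curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{abstract}
We give a short proof of Fukasawa's theorem that, in characteristic zero, a plane curve of positive genus with three non-collinear outer Galois points is the Fermat curve.
The proof is uniform in the degree and the genus, and shows that non-collinearity need not be assumed.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $C \subset \mathbb{P}^2$ is an irreducible, possibly singular, curve of degree $d \ge 3$ and geometric genus $g$, over an algebraically closed field $k$ of characteristic zero.

\begin{theorem}
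For $g \ge 1$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $C$ has three non-collinear outer Galois points.
\item[(ii)] $C$ has three distinct outer Galois points.
\item[(iii)] In suitable homogeneous coordinates, $C$ is the Fermat curve
$$ X^d+Y^d+Z^d=0. $$
\end{itemize}
Moreover, a curve with $g \ge 1$ has at most three outer Galois points.
\end{theorem}

Here, following Yoshihara (\cite{miura-yoshihara, yoshihara}), an {\it outer Galois point} is a point $P \in \mathbb{P}^2 \setminus C$ such that $k(C)$ is Galois over $\pi_P^*k(\mathbb{P}^1)$, where $\pi_P: C \rightarrow \mathbb{P}^1$ is the projection from $P$.
The projections of the Fermat curve from the three coordinate vertices are cyclic coverings, so (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii).

The equivalence of (i) and (iii) is due to Fukasawa \cite{fukasawa-fermat}.
His proof estimates, case by case, the order of the group generated by the three Galois groups.
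It relies on earlier theorems for smooth curves \cite{yoshihara} and for prime degree \cite{duyaguit-miura}, and has additional arguments for $d=4, 6, 8, 9$.
The proof below uses neither these theorems nor any Riemann--Hurwitz estimate.
Its main point is that any two outer Galois points give rise to two homologies of $C$ (Proposition \ref{homologies}).
The last assertion of the Theorem is the positive genus case of Yoshihara's conjecture on outer Galois points.
It is proved for $d$ prime to $6$ in \cite{fukasawa-number}, where earlier cases are also listed.

Two steps of the argument come from earlier work.
Fukasawa and Speziali \cite[Section 3]{fukasawa-speziali} applied Lucchini's bound for permutation groups (Fact \ref{Lucchini}) to two outer Galois points, obtaining a non-trivial automorphism that fixes every point over the line joining them.
We show that such an automorphism is linear (Proposition \ref{linear}), and that it can be chosen as a product of one element from each Galois group.
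The final passage from invariant divisors to the Fermat equation follows \cite{fukasawa-noncollinear}.

\section{Preliminaries}
From now on $g \ge 1$, and $\varphi: \hat{C} \rightarrow C$ is the normalisation.
For an outer Galois point $P_i$, we write $G_i \subset \Aut(\hat{C})$ for the Galois group; its order is $d$.
We write $G(Q)$ for the stabiliser of a point $Q$ in a group $G$, and $\sigma^*f=f \circ \sigma$.
A reduced divisor is identified with its support, and a projective transformation preserving $C$ with the automorphism it induces on $\hat{C}$.

We use three textbook facts.

\begin{fact}[{\cite[III.7.1, III.8.2]{stichtenoth}}] \label{covering}
For a finite group $G \subset \Aut(\hat{C})$, the fibres of $\hat{C} \rightarrow \hat{C}/G$ are the $G$-orbits, and the ramification index at $Q$ is $|G(Q)|$.
\end{fact}

If $\rho \in \Aut(\hat{C})$ fixes $Q$, put
$$ \lambda_Q(\rho)=(\rho^*f/f)(Q) \in k^\times, $$
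where $f$ is a function with a simple pole at $Q$.
This does not depend on $f$.

\begin{fact} \label{stabiliser}
The stabiliser of $Q$ in $\Aut(\hat{C})$ is finite, and $\lambda_Q$ embeds it in $k^\times$.
In particular, it is cyclic.
\end{fact}

For finiteness, see \cite[Theorem 11.56]{hkt} if $g \ge 2$ and \cite[III, Theorem 10.1]{silverman} if $g=1$.
Injectivity follows, because a substitution $t \mapsto t+ct^n+\cdots$ of a local parameter, with $c \ne 0$ and $n \ge 2$, has infinite order in characteristic zero.

\begin{fact}[{Lucchini \cite{lucchini}; see \cite[Theorem 2.20]{isaacs}}] \label{Lucchini}
A transitive permutation group on $n \ge 2$ points with cyclic point stabilisers has order less than $n^2$.
\end{fact}

Fact \ref{Lucchini} is elementary, and a proof is recalled in the Appendix.

A {\it homology} is a projective transformation that equals $\diag(\zeta, 1, 1)$, $\zeta \ne 1$, in some coordinates.
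Its fixed points are its {\it centre} $(1:0:0)$ and the points of its {\it axis} $\{X=0\}$.
We need the following standard observation.
\begin{itemize}
\item[($*$)] All homologies that preserve $C$ and have a given centre $P \notin C$ have the same axis.
\end{itemize}
Indeed, let $\ell$ be a line through $P$.
Such a homology acts on the affine line $\ell \setminus \{P\}$ with exactly one fixed point, the point on the axis.
It also fixes the centre of mass of the $d$ points of $C \cap \ell$, counted with multiplicity.
So the axis is the locus of these centres of mass.

In the rest of this section, $P_1$ and $P_2$ are distinct outer Galois points.
Choose coordinates with $P_1=(1:0:0)$ and $P_2=(0:1:0)$, so that the line $\overline{P_1P_2}$ joining them is $\{Z=0\}$.
Put $x=X/Z$, $y=Y/Z$ and $D=\varphi^*\overline{P_1P_2}$.
Then
$$ k(C)=k(x, y), \qquad k(C)^{G_1}=k(y), \qquad k(C)^{G_2}=k(x). $$
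Since $P_1, P_2 \notin C$, the divisor $D$ is the pole divisor of both $x$ and $y$.

The next proposition is known (\cite[Lemma 7]{fukasawa-infinite}, \cite[Section 3]{fukasawa-number}, \cite[Corollary 1]{fukasawa-fermat}); we prove it directly.

\begin{proposition} \label{line}
The following hold.
\begin{itemize}
\item[(a)] $G_1 \cap G_2=\{1\}$.
\item[(b)] $D$ consists of $d$ distinct points, and each of $G_1, G_2$ permutes them simply transitively.
\item[(c)] $\varphi$ is injective on $D$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) An element of $G_1 \cap G_2$ fixes both $x$ and $y$.

(b) By Fact \ref{covering}, the support of $D$ is an orbit of each $G_i$, and if $Q$ has multiplicity $e \ge 1$ in $D$, then $|G_1(Q)|=|G_2(Q)|=e$.
These two groups lie in one cyclic group by Fact \ref{stabiliser}, so they are equal.
By (a), $e=1$.

(c) Let $Q, Q' \in D$ with $\varphi(Q)=\varphi(Q')$.
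Then $w=x/y$ takes the same value, in $k^\times$, at $Q$ and $Q'$.
Choose $\sigma \in G_1$ and $\tau \in G_2$ with $\sigma(Q)=Q'$ and $\tau(Q')=Q$.
As $\tau^*x=x$ and $\sigma^*y=y$,
$$ \lambda_Q(\tau\sigma)=\frac{\sigma^*x}{x}(Q)=\frac{\sigma^*w}{w}(Q)=\frac{w(Q')}{w(Q)}=1. $$
Thus $\tau\sigma=1$ by Fact \ref{stabiliser}.
By (a), $\sigma=1$, and so $Q=Q'$.
\end{proof}

The next proof compares two functions with the same divisor, a device used for quartics of genus one in \cite[Section 4]{fukasawa-fermat}.

\begin{proposition} \label{linear}
Let $\rho \in \Aut(\hat{C})$ fix every point of $D$.
Then $\zeta=\lambda_Q(\rho)$ is the same for all $Q \in D$, and there are $a, b \in k$ with
$$ \rho^*x=\zeta x+a, \qquad \rho^*y=\zeta y+b. $$
\end{proposition}

\begin{proof}
Let $\zeta_1, \ldots, \zeta_r$ be the distinct values of $\lambda_Q(\rho)$ for $Q \in D$, and let $D_j \subset D$ be the set on which the value is $\zeta_j$.
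For $i=1, 2$, let $N_i$ be the centraliser of $\rho$ in $G_i$.
For $\gamma \in G_i$ and $Q \in D$, we have $\lambda_{\gamma(Q)}(\rho)=\lambda_Q(\gamma^{-1}\rho\gamma)$.
By Fact \ref{stabiliser}, this equals $\lambda_Q(\rho)$ exactly when $\gamma \in N_i$.
Hence, by Proposition \ref{line}(b), each $D_j$ is an $N_i$-orbit with $|N_i|$ points.

Suppose that $r \ge 2$.
The operator $\rho^*$ acts on the space $\mathcal{L}(D)$ of functions with at most simple poles on $D$ and no other poles, and it multiplies the polar coefficient at a point of $D_j$ by $\zeta_j$.
Therefore
$$ u=(\rho^*-\zeta_2)\cdots(\rho^*-\zeta_r)\,y $$
has pole divisor exactly $D_1$, and so has degree $|N_1|$.
It is $N_1$-invariant, since $N_1$ fixes $y$ and commutes with $\rho$.
It follows that $k(u)=k(C)^{N_1}$; in particular, $y \in k(u)$.
On the orbit $D_2$, which has $|N_1|$ points, $u$ takes a single value $c \in k$.
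Hence the divisor of $u-c$ is $D_2-D_1$.

The same construction with $x$ and $N_2$ gives a function $v$ with $x \in k(v)$, and $c' \in k$ such that $v-c'$ also has divisor $D_2-D_1$.
Then $u-c$ and $v-c'$ are proportional, so $k(u)=k(v)$ contains both $x$ and $y$.
This contradicts $g \ge 1$.

Thus $r=1$.
The functions $\rho^*x-\zeta x$ and $\rho^*y-\zeta y$ then have no poles, so they are constant.
\end{proof}

\begin{proposition} \label{homologies}
The coordinates, with $P_1=(1:0:0)$ and $P_2=(0:1:0)$, can be chosen so that, for some $\zeta \ne 1$, the curve $C$ is preserved by both
$$ \sigma=\diag(\zeta, 1, 1) \quad \mbox{and} \quad \tau=\diag(1, \zeta, 1). $$
In particular, $C$ is preserved by a homology with centre $P_1$ whose axis contains $P_2$.
\end{proposition}

\begin{proof}
The permutation group induced on $D$ by $\langle G_1, G_2 \rangle$ is transitive, and has cyclic point stabilisers by Fact \ref{stabiliser}.
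By Fact \ref{Lucchini}, its order is less than $d^2$.
The images of $G_1$ and $G_2$ in it both have order $d$, so they intersect non-trivially.
Hence there are $\sigma \in G_1 \setminus \{1\}$ and $\tau \in G_2$ such that $\rho=\tau\sigma$ fixes every point of $D$.

Take $\zeta, a, b$ as in Proposition \ref{linear}.
We have $\rho \ne 1$ by Proposition \ref{line}(a), so $\zeta \ne 1$ by Fact \ref{stabiliser}.
Replace $x$ by $x+a/(\zeta-1)$ and $y$ by $y+b/(\zeta-1)$.
This keeps the coordinates of $P_1$ and $P_2$, and gives $\rho=\diag(\zeta, \zeta, 1)$.
Now $\sigma^*y=y$, and $\sigma^*x=\rho^*x=\zeta x$ because $\tau^*x=x$.
So $\sigma$ and $\tau=\rho\sigma^{-1}$ have the stated form.
\end{proof}

\section{Proof of Theorem}
Let $P_1, P_2, P_3$ be distinct outer Galois points.
Take coordinates and $\sigma, \tau$ as in Proposition \ref{homologies} for the pair $P_1, P_2$.

{\it Step 1: $P_3=(0:0:1)$.}
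By Proposition \ref{homologies} for the pair $P_1, P_3$, some homology with centre $P_1$ preserves $C$ and has $P_3$ on its axis.
By ($*$), this axis is the axis $\{X=0\}$ of $\sigma$.
In the same way, $P_3$ lies on the axis $\{Y=0\}$ of $\tau$.
Thus $P_3=(0:0:1)$.
In particular, the three points are not collinear, and there is no fourth outer Galois point.

{\it Step 2: $G_3$ preserves $D$.}
Put $D'=\varphi^*\overline{P_2P_3}=\varphi^*\{X=0\}$.
By Proposition \ref{line}(c) for the pair $P_2, P_3$, the automorphism $\sigma$ fixes every point of $D'$.
It also normalises $G_3$, since $\sigma^*$ preserves the field $k(C)^{G_3}=k(x/y)$.
So for $\gamma \in G_3$, the elements $\gamma$ and $\sigma\gamma\sigma^{-1}$ of $G_3$ agree on $D'$, and they are equal by Proposition \ref{line}(b).
Hence $G_3$ commutes with $\sigma$, and likewise with $\tau$.

Therefore $G_3$ permutes the fixed points of $\tau\sigma=\diag(\zeta, \zeta, 1)$ on $\hat{C}$.
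This homology has axis $\{Z=0\}$ and centre $P_3 \notin C$.
By Proposition \ref{line}(c), its fixed points on $\hat{C}$ are exactly the points of $D$.

{\it Step 3: The equation of $C$.}
Each $\gamma \in G_3$ now preserves the divisor $D'-D$ of $x$, so $\gamma^*x=c_\gamma x$ with $c_\gamma \in k^\times$.
As $\gamma$ fixes $x/y$, also $\gamma^*y=c_\gamma y$.
The homomorphism $\gamma \mapsto c_\gamma$ is thus injective, and its image consists of all $d$-th roots of unity.
Hence $C$ is preserved by a homology of order $d$ with centre $P_3$ and axis $\overline{P_1P_2}$.

This conclusion does not involve coordinates, so it holds for every ordering of the three points.
Consequently, multiplying any one of $X, Y, Z$ by a primitive $d$-th root of unity multiplies the defining form $F$ of $C$ by a constant.
The monomials $X^d, Y^d, Z^d$ all occur in $F$, since $P_1, P_2, P_3 \notin C$, so these constants equal $1$.
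Every exponent in $F$ is therefore divisible by $d$, that is,
$$ F=a_1X^d+a_2Y^d+a_3Z^d, \qquad a_1a_2a_3 \ne 0. $$
Rescaling the coordinates gives (iii). \qed

\section*{Appendix: Proof of Fact \ref{Lucchini}}
Nothing here is new: the first half is the measuring argument of Chermak and Delgado \cite{chermak-delgado}, and the second is adapted from the proof of \cite[Theorem 2.20]{isaacs}.

Let $A$ be a proper cyclic subgroup of a finite group $H$, containing no non-trivial normal subgroup of $H$.
We must show that $|A|<|H:A|$.
Take a counterexample with $|H|$ minimal.
Then $A \ne \{1\}$, so $H$ is not abelian.

We first find a non-trivial abelian normal subgroup of $H$.
For a subgroup $U$ with centraliser $C_H(U)$, put $m(U)=|U|\,|C_H(U)|$.
For subgroups $U, V$ and $J=\langle U, V \rangle$, the inclusions $UV \subset J$ and $C_H(U)C_H(V) \subset C_H(U \cap V)$ give
$$ |U|\,|V| \le |U \cap V|\,|J|, \qquad |C_H(U)|\,|C_H(V)| \le |C_H(J)|\,|C_H(U \cap V)|. $$
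So $m(U)m(V) \le m(U \cap V)m(J)$, with equality only if $UV=J$.
Also $m(C_H(U)) \ge m(U)$.
Hence the family $\mathcal{F}$ of subgroups maximising $m$ is closed under intersections, products, centralisers and conjugation.
Its least member $N$ is therefore normal, and is abelian because $N \subset C_H(N)$.

Suppose that $N=\{1\}$.
Then the maximum of $m$ is $|H|$, and $m(A) \ge |A|^2 \ge |H|$ gives $A \in \mathcal{F}$ and $C_H(A)=A$.
Let $W \supset A$ be maximal in $\mathcal{F} \setminus \{H\}$.
No group is the product of two conjugate proper subgroups, so $WW'=W$ for each conjugate $W'$ of $W$; that is, $W$ is normal.
Then $C_H(W) \subset A$ is normal of order $|H:W|>1$, which is impossible.
So $N \ne \{1\}$.

Let $E \subset N$ be a minimal normal subgroup of $H$; it is an elementary abelian $p$-group for some prime $p$.
Let $M$ be the largest normal subgroup of $H$ contained in $AE$, and put $B=A \cap M$.
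Then $M=BE$ and $AM=AE$.
We claim that
$$ |B| \ge |AE:A|=|E:E \cap A| \ge p, $$
and that the first inequality is strict if $M \ne H$.
The last inequality holds because $E \not\subset A$.
If $M=H$, the first is our assumption $|A| \ge |H:A|$.
If $M \ne H$, minimality applied to $AE/M \subset H/M$ gives $|A:B|<|H:AE|$, and so $|B|>|H:A|/|H:AE|=|AE:A|$.

If $M$ were abelian, then $M \ne H$ and $|B|>p$, and the $p$-th powers in $M=BE$ would form a non-trivial subgroup of $B$ normal in $H$.
So $M$ is not abelian.
As $M/E$ is cyclic, $E$ is not contained in the centre $Z(M)$, and hence $E \cap Z(M)=\{1\}$ by minimality of $E$.
Thus $Z(M)$ embeds in $M/E$ and is cyclic, so all its subgroups are normal in $H$.
One of them is $C_B(E) \subset A$, which must be trivial.
In particular $E \cap A=\{1\}$, and a generator of $B$ acts on the $\mathbb{F}_p$-vector space $E$ as an automorphism $\beta$ of order $|B| \ge |E|$.
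But the powers of $\beta$ are non-zero elements of the ring $\mathbb{F}_p[\beta]$, which has at most $|E|$ elements by the Cayley--Hamilton theorem.
This contradiction proves Fact \ref{Lucchini}. \qed

\begin{thebibliography}{100}
\bibitem{chermak-delgado} A. Chermak and A. Delgado, A measuring argument for finite groups, Proc. Amer. Math. Soc. {\bf 107} (1989), 907--914.

\bibitem{duyaguit-miura} C. Duyaguit and K. Miura, On the number of Galois points for plane curves of prime degree, Nihonkai Math. J. {\bf 14} (2003), 55--59.

\bibitem{fukasawa-infinite} S. Fukasawa, Classification of plane curves with infinitely many Galois points, J. Math. Soc. Japan {\bf 63} (2011), 195--209.

\bibitem{fukasawa-number} S. Fukasawa, On the number of Galois points for a plane curve in characteristic zero, arXiv:1604.01907.

\bibitem{fukasawa-noncollinear} S. Fukasawa, Algebraic curves admitting non-collinear Galois points, Rend. Sem. Mat. Univ. Padova {\bf 149} (2023), 183--190.

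\bibitem{fukasawa-fermat} S. Fukasawa, A new characterisation of the Fermat curve, arXiv:2210.02076.

\bibitem{fukasawa-speziali} S. Fukasawa and P. Speziali, Plane curves possessing two outer Galois points, arXiv:1801.03198.

\bibitem{hkt} J. W. P. Hirschfeld, G. Korchm\'{a}ros and F. Torres, Algebraic Curves over a Finite Field, Princeton Univ. Press, Princeton, 2008.

\bibitem{isaacs} I. M. Isaacs, Finite Group Theory, Graduate Studies in Mathematics {\bf 92}, Amer. Math. Soc., Providence, 2008.

\bibitem{lucchini} A. Lucchini, On the order of transitive permutation groups with cyclic point-stabilizer, Atti Accad. Naz. Lincei Cl. Sci. Fis. Mat. Natur. Rend. Lincei (9) Mat. Appl. {\bf 9} (1998), 241--243.

\bibitem{miura-yoshihara} K. Miura and H. Yoshihara, Field theory for function fields of plane quartic curves, J. Algebra {\bf 226} (2000), 283--294.

\bibitem{silverman} J. H. Silverman, The Arithmetic of Elliptic Curves, Graduate Texts in Mathematics {\bf 106}, Springer-Verlag, New York, 1986.

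\bibitem{stichtenoth} H. Stichtenoth, Algebraic Function Fields and Codes, Universitext, Springer-Verlag, Berlin, 1993.

\bibitem{yoshihara} H. Yoshihara, Function field theory of plane curves by dual curves, J. Algebra {\bf 239} (2001), 340--355.
\end{thebibliography}
\end{document}
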